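\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\cub}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathscr R}
\newcommand{\JJ}{\mathsf J}
\newcommand{\HH}{\mathsf H}
\newcommand{\SZ}{Szeg\H{o}}
\title{Sharp Recovery of Acyclic Bundles from Schwarzian Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
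\maketitle

\begin{abstract}
A vector bundle without cohomology on a compact curve of genus $g\ge2$
has a canonical \SZ\ kernel, whose expansion along the diagonal gives a
sequence of higher Schwarzians. Jafari recovered marked extensions of
two such line bundles from the cubic member, provided that their cubics
differ. We remove this hypothesis and the restriction on the rank.
At any one point of the curve, the Schwarzian jets of weight at most
$2g+1$ determine all acyclic bundles, their maps, and their marked
extensions. On every curve this bound is optimal at all but finitely
many points.

For the global differentials, we lower the degree needed to separate
line bundles from $4g-1$ to $g+2$, and to $O(\sqrt g)$ on a general
curve. No bound independent of the genus exists. On every curve, the
cubic alone is generically injective.
\end{abstract}

\section{Introduction}

Take a nontrivial line bundle of degree zero on an elliptic curve,
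represented by a point $e$. In Weierstrass notation, with $h=w-z$,
its \SZ\ kernel is
\[
 \frac{\sigma(e+h)}{\sigma(e)\sigma(h)}\exp(-\zeta(e)h)
 =\frac1h-\frac{\wp(e)}2h-\frac{\wp'(e)}6h^2+\cdots.
\]
The two displayed coefficients have weights two and three, and they
determine $e$. In genus $g$, the Jacobi--Mumford coordinates on an
affine hyperelliptic Jacobian play the same role, with generators in
weights $2,\ldots,2g+1$ \cite{Mumford,NS}. We ask how much of the kernel
is needed when the curve, the point of expansion, and the rank are all
arbitrary.

\subsection{From the cubic bracket to all ranks}

Let $X$ be a compact complex curve of genus $g\ge2$, with canonical
bundle $K$. A bundle $E$ is \emph{acyclic} if $H^0(X,E)=H^1(X,E)=0$.
Its \SZ\ kernel defines a flat connection on $E\otimes K^{-1/2}$; see
Ben-Zvi--Biswas \cite{BB1}. From the remaining coefficients and a fixed
projective connection, Jafari \cite{J} constructs higher Schwarzians
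\[
 \PP_j(E)\in H^0(X,\End(E)\otimes K^j),\qquad j\ge2.
\]
The cubic $\PP_3(E)$ is written $\cub_E$.

The recovery theorem of \cite[Theorems 2 and 13.3]{J} concerns acyclic
line bundles with $\cub_L\ne\cub_M$. It embeds $H^1(X,L\otimes M^{-1})$
in $H^0(X,L\otimes M^{-1}\otimes K^7)$ by commuting the cubic of an
extension with its derivative. The other pairs of lines are treated
there with the differentials of degree at most $4g-1$. In higher rank,
the jets of the whole hierarchy are shown to generate the span of the
monodromy, with no bound on their degrees or orders. Three questions
are left in \cite[\S14.6]{J}: whether $4g-1$ can be lowered, whether the
cubic is generically injective, and whether there is a bound in higher
rank. We answer all three affirmatively.

Fix $p\in X$ and a projective coordinate $z$ centered there. In a
horizontal frame, write
\[
 \JJ_{j,a}(E)=\partial_z^a\PP_j(E)\big|_{z=0}\in\End(E_p).
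\]
This jet has \emph{weight} $j+a$. Let $I_N$ be the set of jets of
weight at most $N$. An extension $0\to F\to E\to G\to0$ is
\emph{marked} when its inclusion and quotient map are retained.
If $F$ and $G$ are acyclic, so is $E$. After a splitting of the fibre
$E_p$ is chosen, each jet of $E$ is block triangular. Denote its
off-diagonal block by $\beta_\JJ\in\Hom(G_p,F_p)$.

\begin{maintheorem}[Sharp recovery of marked extensions]\label{thm:ext}
Let $F,G$ be any acyclic bundles on $X$, and let $p$ be any point.
For $N=2g+1$, the blocks $\beta_\JJ$ give a linear injection
\begin{equation}\label{eq:injection}
 H^1(X,F\otimes G^*)\lhook\joinrel\longrightarrow
 \frac{\Hom(G_p,F_p)^{I_N}}
 {\bigl\{(\JJ(F)u-u\JJ(G))_{\JJ\in I_N}:u\in\Hom(G_p,F_p)\bigr\}}.
\end{equation}
On every curve, and at all but finitely many points $p$, there are
acyclic line bundles $F,G$ for which the map with $N=2g$ is not injective.
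\end{maintheorem}

The denominator accounts for the choice of splitting. Thus
$g(2g+1)$ matrices at one point recover the extension class, whatever
the ranks. The reason is a finite generation theorem, which also
describes the image of \eqref{eq:injection}.

\begin{maintheorem}[Finite generation]\label{thm:gen}
There is an explicitly presented associative algebra $\RR$, depending
only on $(X,p,z)$, such that $E\mapsto E_p$ is an equivalence from
acyclic bundles to finite-dimensional $\RR$-modules. The jets
$\JJ_{j,a}$ are elements of $\RR$, and those of weight at most $2g+1$
generate it.

In particular, these jets determine $E$ up to isomorphism and generate
the span of its monodromy. A linear map of fibres which intertwines
them extends uniquely to a map of bundles.
\end{maintheorem}

The equivalence is the Krichever correspondence \cite{SW,Mulase},
written in affine coordinates on the Sato Grassmannian. Encoding
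sheaves by finite-dimensional modules is also an established method;
compare \cite{AK}. The new assertion is the bound on the generators.
Modulo lower weights, the kernel coefficients of a given weight form
a finite sequence for which every Weierstrass nongap is a period.
Counting the $g$ gaps shows that a sequence of length at least $2g+2$
is constant, and horizontality makes the constant zero.

\subsection{From jets to global differentials}

One may instead bound the degree $j$ and allow all derivatives.
We say that \emph{degree $n$ suffices} for a class of acyclic bundles
if every horizontal map between two of them, defined on a disc and
intertwining $\PP_2,\ldots,\PP_n$, extends to $X$. These differentials
then distinguish nonisomorphic bundles in the class. Applied to a
local splitting, the same property detects nonsplit extensions.

\begin{maintheorem}[Bounds on the degree]\label{thm:degree}
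The following statements hold.
\begin{enumerate}
\item If $X$ has a function with a single pole, of order $d$, then
degree $2d-1$ suffices in all ranks. Hence degree $2g-1$ suffices on
every curve, and degree $3$ on a hyperelliptic curve.
\item If $X$ has gonality $d$, then degree $2d-1\le g+2$ suffices for
iterated extensions of acyclic line bundles.
\item On a general curve, the $\PP_j$ with
$j\le3\lceil\sqrt g\,\rceil+2$ separate all acyclic line bundles.
\item For each $m\ge3$, there is a curve of genus $2^{m-2}(m-2)+1$ with
nonisomorphic acyclic line bundles $L_\pm$ such that
$\PP_j(L_+)=\PP_j(L_-)$ for all $j<m$.
\end{enumerate}
\end{maintheorem}

Degree two never suffices, since $L$ and $K\otimes L^{-1}$ have the same
quadratic member \cite[\S14.2]{J}. The hyperelliptic bound is therefore
optimal. Part (iv) shows that no fixed list of Schwarzians separates
line bundles on all curves. For a general line bundle, however, the
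cubic is enough.

\begin{maintheorem}[Generic injectivity of the cubic]\label{thm:cubic}
On every curve of genus $g\ge2$, the map $L\mapsto\cub_L$ from acyclic
line bundles to $H^0(X,K^3)$ is birational onto its image. For a general
$L$, one has $\cub_L\ne\cub_M$ for every acyclic line bundle $M\not\simeq L$.
\end{maintheorem}

The closest earlier result is the finiteness theorem of
Ben-Zvi--Biswas \cite{BB2} for maps given by second logarithmic
derivatives of theta. We follow their idea of studying the map near the
theta divisor. A ruledness argument allows us to avoid its singular locus.

\subsection*{Reading guide and conventions}

Sections~\ref{sec:relations}--\ref{sec:recovery} prove
Theorems~\ref{thm:ext} and~\ref{thm:gen}. Section~\ref{sec:degree} proves
Theorem~\ref{thm:degree}. Section~\ref{sec:cubic} proves
Theorem~\ref{thm:cubic} and can be read separately. Algebras are unital
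and defined over $\C$. We write $E^\vee=E^*\otimes K$. Local coordinates
belong to the fixed projective structure.

\section{Kernel coefficients and their relations}\label{sec:relations}

The kernel supplies a basis for the sections with poles only at $p$.
Multiplying this basis by functions gives quadratic relations among
its coefficients. These relations will present the algebra $\RR$.

\subsection{Horizontal frames and weights}

We recall the facts needed from \cite[\S\S12, 14.1]{J}. The kernel $s_E$
is the unique meromorphic section of $E\boxtimes E^\vee$ whose only pole
is a simple one along the diagonal, with identity residue. In a local frame,
\[
 s_E(z,w)=\frac{\HH_E(z,w)}{w-z}\,dw
 =\Bigl(\frac1{w-z}+\mathsf R_E(z,w)\Bigr)dw.
\]
A change of frame $\Gamma$ replaces $s_E$ by
$\Gamma(z)^{-1}s_E\Gamma(w)$. It therefore replaces $\mathsf R_E(z,z)$ by
$\Gamma^{-1}\mathsf R_E(z,z)\Gamma+\Gamma^{-1}\Gamma'$. Call a frame
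\emph{horizontal} if $\mathsf R_E(z,z)=0$. Two such frames, holomorphic or
formal, differ by a constant matrix. Divided by $\sqrt{dz}$, they are the
horizontal frames of the canonical connection. Maps of acyclic bundles
intertwine the kernels and are constant in horizontal frames.

In a horizontal frame,
\begin{equation}\label{eq:triangular}
 \HH_E=1+\sum_{j\ge2}B_j(z)(w-z)^j,\qquad
 \PP_j(E)=(j!B_j+Q_j)(dz)^j.
\end{equation}
Here $Q_j$ is a universal noncommutative polynomial in the
$\partial_z^aB_i$ with $i<j$. It is homogeneous of weight $j$ when
$\partial_z^aB_i$ has weight $i+a$.

Put $V=E_p$ and expand at $(p,p)$:
\[
 \mathsf R_E(z,w)=\sum_{j,k\ge0}A_{jk}z^jw^k,\qquad A_{jk}\in\End(V).
\]
Give $A_{jk}$ weight $j+k+1$. Horizontality reads
\begin{equation}\label{eq:flat}
 \sum_{j+k=n}A_{jk}=0\qquad(n\ge0).
\end{equation}
Subject to \eqref{eq:flat}, the $A_{jk}$ and the $\partial_z^aB_i(0)$ of a
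given weight are linear combinations of one another. By
\eqref{eq:triangular}, the $A_{jk}$ of weight at most $N$ therefore
generate the same algebra as the jets in $I_N$. The conversions are
universal and use no relation other than \eqref{eq:flat}.

\subsection{Multiplication by functions}

Let $\Lambda\subset\C((z))$ be the ring of regular functions on
$X\setminus\{p\}$. For any finite-dimensional space $V$ and any
endomorphisms $A_{jk}$, put
\begin{equation}\label{eq:W}
 \psi_k=-z^{-k-1}+\sum_{j\ge0}A_{jk}z^j,\qquad
 W=\bigoplus_{k\ge0}\psi_kV.
\end{equation}
Then $V((z))=W\oplus V[[z]]$.

\begin{lemma}[The quadratic relations]\label{lem:relations}
For $f=\sum_lf_lz^l\in\Lambda$, one has $fW\subset W$ if and only if,
for all $j,k\ge0$,
\begin{equation}\label{eq:relations}
 \sum_{l\le j}f_lA_{j-l,k}-\sum_{l\le k}f_lA_{j,k-l}
 =f_{j+k+1}-\sum_{a,b\ge0}f_{-a-b-1}A_{ja}A_{bk}.
\end{equation}
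All sums here are finite.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, the series
\[
 f\psi_k-\sum_{l\le k}f_l\psi_{k-l}
 +\sum_{a,b\ge0}f_{-a-b-1}\psi_aA_{bk}
\]
has no polar part. Its last two sums take values in $W$. Hence
$f\psi_kV\subset W$ exactly when the series vanishes. The vanishing of
its coefficient of $z^j$ is \eqref{eq:relations}.
\end{proof}

\subsection{The coefficient algebra and its modules}

Define $\RR$ by generators $A_{jk}$, subject to \eqref{eq:flat} and to
\eqref{eq:relations} for all $f\in\Lambda$. The universal conversions
above define the jets $\JJ_{j,a}$ as elements of $\RR$.

\begin{proposition}[Bundles as modules]\label{prop:equivalence}
The functor $E\mapsto E_p$ is a $\C$-linear equivalence from acyclic
bundles to finite-dimensional $\RR$-modules. It preserves and reflects
short exact sequences.
\end{proposition}

\begin{proof}
\textit{1. From a bundle to a module.}
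For $v\in V=E_p$, the coefficient of $w^k$ in $s_E(z,w)v$ is a section of
$E$ with a pole only at $p$. Its expansion there is $\psi_kv$.
Since $H^0(X,E)=0$, such a section is determined by its polar part. Thus
\begin{equation}\label{eq:sections}
 W=H^0(X\setminus\{p\},E).
\end{equation}
This space is stable under $\Lambda$, so Lemma~\ref{lem:relations} makes
$V$ an $\RR$-module. Bundle maps give module maps because they are
constant in horizontal frames and intertwine the kernels.

\textit{2. From a module to a bundle.}
For a finite-dimensional $\RR$-module $V$, the space \eqref{eq:W} is a
torsion-free $\Lambda$-module. Choose $f\in\Lambda$ with pole order $d>0$.
Comparing leading terms shows that $W$ is free of rank $d\dim V$ over
$\C[f]$. It is therefore finitely generated over $\Lambda$, of rank $\dim V$.
The map $W\otimes_\Lambda\C((z))\to V((z))$ is surjective because
$\psi_0$ is invertible, so it is an isomorphism.

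Gluing $W$ to the lattice $V[[z]]$ gives a bundle $E$ on $X$ with a formal
frame at $p$. Its cohomology is computed by $W\oplus V[[z]]\to V((z))$,
so it is acyclic. In this frame, the coefficient of $w^k$ in $s_Ev$
belongs to $W$ and has polar part $-z^{-k-1}v$. It must equal $\psi_kv$.
The kernel therefore has the given coefficients $A_{jk}$, and the frame
is horizontal by \eqref{eq:flat}. Together with \eqref{eq:sections}, this
shows that the two constructions are inverse.

\textit{3. Maps and exactness.}
A module map preserves both $W$ and the lattice, so it defines a bundle
map. This map is determined by its expansion at $p$, which is constant.
An exact sequence of modules gives exact sequences of the spaces $W$
and of the lattices, hence of bundles. Conversely, a short exact
sequence of bundles is exact on fibres.
\end{proof}

\section{Generation in weight $2g+1$}\label{sec:generation}

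The leading terms of \eqref{eq:relations} compare two coefficients of
the same weight. We show that there are enough comparisons to eliminate
every weight above $2g+1$. A positive integer is a \emph{nongap} if it is
the pole order of an element of $\Lambda$. By Weierstrass's theorem,
exactly $g$ positive integers are gaps.

\begin{lemma}[Connectedness]\label{lem:connected}
Join $i,j\in\{0,\ldots,n\}$ by an edge when $|i-j|$ is a nongap.
If $n\ge2g+1$, this graph is connected.
\end{lemma}

\begin{proof}
Suppose that the complement $C$ of the component of $0$ is nonempty,
and put $c=\min C$. The distance from a vertex in $C$ to a vertex
outside $C$ is a gap. In particular, $1,\ldots,c-1$ and all elements of
$C$ are gaps. Thus
\[
 c-1+|C|\le g.
\]
The vertices $i>c$ outside $C$ give distinct gaps $i-c$. Counting them
gives
\[
 n+1-c-|C|\le g.
\]
The sum of these inequalities is $n\le2g$.
\end{proof}

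\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\RR_n$ be the subalgebra generated by the $A_{jk}$ of weight at
most $n$. Fix $n\ge2g+1$. The generators of weight $n+1$ are
$t_i=A_{i,n-i}$ for $0\le i\le n$.

Let $d$ be a nongap with $0\le j<j+d\le n$, and put $k=n-j-d$.
Apply \eqref{eq:relations} to a function $f=z^{-d}+\cdots$. The terms
with $l=-d$ give $t_{j+d}-t_j$, and the other linear terms have weight
at most $n$. A quadratic term occurs only if $a+b+1\le d$. Its factors
then have weights
\[
 j+a+1\le j+d\le n,\qquad b+k+1\le k+d\le n.
\]
Consequently $t_{j+d}-t_j\in\RR_n$. By Lemma~\ref{lem:connected}, all
$t_i$ have the same class in the vector space $\RR/\RR_n$. Their sum is
zero by \eqref{eq:flat}, so this class is zero. Hence
$\RR_{n+1}=\RR_n$, and induction gives $\RR=\RR_{2g+1}$.

The jets in $I_{2g+1}$ generate this subalgebra. The assertions about
bundles and maps now follow from Proposition~\ref{prop:equivalence}.
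The image of $\RR$ in $\End(E_p)$ is generated by all the jets, and this
is the span of the monodromy by \cite[Theorem 14.7]{J}.
\end{proof}

\begin{remark}[Weierstrass points]\label{rem:FW}
Lemma~\ref{lem:connected} is of the same type as the periodicity theorem
of Fine and Wilf \cite{FW}: a sequence with coprime periods $a,b$ and
length at least $a+b-1$ is constant. Using that theorem in the proof
shows that weight $a+b-2$ suffices whenever $a,b$ are coprime nongaps at $p$.
\end{remark}

\section{Extension recovery and its sharpness}\label{sec:recovery}

Finite generation turns extension recovery into linear algebra. For
sharpness, we construct an extension whose off-diagonal kernel vanishes
to order $g$ in each variable.

\subsection{The recovery map}

\begin{proof}[Proof of the injection in Theorem~\ref{thm:ext}]
Acyclic bundles are closed under extensions. The equivalence of
Proposition~\ref{prop:equivalence} is linear and exact in both directions,
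so it respects Baer sums and gives a linear isomorphism
\[
 H^1(X,F\otimes G^*)\simeq\operatorname{Ext}^1_{\RR}(G_p,F_p).
\]
In a split fibre $F_p\oplus G_p$, a module extension is described by its
off-diagonal blocks. Baer sums add these blocks, and scalar multiples
rescale them. Changing the splitting by $u$ adds $\JJ(F)u-u\JJ(G)$ to
$\beta_\JJ$. Thus \eqref{eq:injection} is well defined and linear.

If a class maps to zero, some splitting makes every jet in $I_{2g+1}$
block diagonal. These jets generate $\RR$. The splitting is therefore a
module map, and it extends to a splitting on $X$.
\end{proof}

The proof also identifies the image. A tuple occurs exactly when the
corresponding triangular matrices satisfy the relations of $\RR$.
These are linear equations in the off-diagonal blocks. Formula
\eqref{eq:W} then constructs the extension.

\begin{remark}[Comparison with the cubic bracket]
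Let $L,M$ be acyclic line bundles, and put $\delta_\JJ=\JJ(L)-\JJ(M)$.
On an extension of $M$ by $L$, the only nonzero entry of a commutator is
\[
 [\JJ,\JJ']_{12}=\delta_\JJ\beta_{\JJ'}-\delta_{\JJ'}\beta_\JJ.
\]
If $L\not\simeq M$, then $\delta_\JJ\ne0$ for some $\JJ\in I_{2g+1}$, by
Theorem~\ref{thm:gen}. The commutators of jets in $I_{2g+1}$ then determine
$\beta$ modulo $\delta$, and hence the extension. Jafari's bracket has
value $6[\JJ_{3,0},\JJ_{3,1}]$ at $p$. If $L=M$, the denominator in
\eqref{eq:injection} is zero and the blocks themselves determine the class.
\end{remark}

\subsection{An extension invisible in weight $2g$}

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:ext}]
\textit{1. The endpoint bundles.}
Choose $p$ with
\[
 h^0(\OO(gp))=1,\qquad h^0(K^{-1}(2gp))\le1.
\]
The first condition excludes the Weierstrass points. The second fails
only if $K^{-1}(2gp)$ is the hyperelliptic line bundle. This happens at
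finitely many points, since $p\mapsto\OO(2gp)$ is nonconstant. For a
general $q\ne p$, put
\[
 L=\OO(gp-q),\qquad M=L^\vee,\qquad T=L\otimes M^{-1}.
\]
The bundle $L$ has degree $g-1$ and no sections, so $L$ and $M$ are
acyclic. Moreover, $T(q)=K^{-1}(2gp-q)$ has no sections.

\textit{2. The extension.}
Choose a local section $\varphi$ of $T$ with a simple pole at $q$.
Let $E$ equal $L\oplus M$ away from $q$. Its sections near $q$ are the
pairs $(\ell,m)$ for which $m$ and $\ell-\varphi m$ are holomorphic.
This is an extension of $M$ by $L$. A splitting would be a section of
$T(q)$ with the polar part of $\varphi$, so the extension is nonsplit.

\textit{3. Its kernel.}
Away from $q$, the kernel of $E$ is upper triangular with diagonal
$s_L,s_M$. Let $b(z,w)$ be its upper-right entry. Since the residue is
the identity, $b$ has no pole along the diagonal. For fixed $w$, it is
therefore a section of $L(q)$, with the polar part of
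$\varphi\,s_M(q,w)$ at $q$. After trivializing $M_q$, we obtain
\[
 b(z,w)=\ell_0(z)\,s_M(q,w),\qquad \ell_0\in H^0(X,L(q)).
\]
The second factor is a section of $M^\vee(q)=L(q)$ as well. Every section
of $L(q)=\OO(gp)$ vanishes to order at least $g$ at $p$. Hence $b$ is
divisible by $z^gw^g$.

\textit{4. The horizontal frame.}
Use horizontal frames of $L$ and $M$ at $p$, and suppress $dw$.
The change of frame
$\left(\begin{smallmatrix}1&\gamma\\0&1\end{smallmatrix}\right)$, with
$\gamma'=-b(z,z)$ and $\gamma(0)=0$, makes the frame of $E$ horizontal.
The upper-right entry becomes
\[
 b(z,w)+\frac{\gamma(w)-\gamma(z)}{w-z}
 +\mathsf R_L(z,w)\gamma(w)-\gamma(z)\mathsf R_M(z,w).
\]
Since $\gamma=O(z^{2g+1})$, every monomial here has total degree at least
$2g$. All $A_{jk}$ of weight at most $2g$ are consequently diagonal, and
so are all jets in $I_{2g}$. The nonzero class of $E$ thus lies in the
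kernel of \eqref{eq:injection} for $N=2g$.
\end{proof}

The same example shows that $\RR_{2g}\ne\RR$ at these points. The bound
in Theorem~\ref{thm:gen} is therefore optimal as well.

\section{Bounds on the degree}\label{sec:degree}

Agreement of the first Schwarzians makes two kernels agree to high order
along the whole diagonal. We bound this order by differential equations
and by intersection numbers. A fibre product then shows that it can be
arbitrarily large.

\subsection{An equation in each variable}

\begin{proposition}\label{prop:ode}
Let $x$ be a nonconstant meromorphic function on $X$, with polar divisor
$D$. Let $E,G$ be acyclic bundles, and suppose that
\begin{equation}\label{eq:vanishing}
 H^0(X,E(D-dp))=H^0(X,G^\vee(D-dp))=0
\end{equation}
for a general point $p$. Then every horizontal map $u:G\to E$ on a disc
which intertwines $\PP_2,\ldots,\PP_{2d-1}$ extends to $X$.
\end{proposition}

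\begin{proof}
Shrink the disc so that $x$ is holomorphic on it, and use horizontal
frames. Put
\[
 \mathsf K_E(z,w)=\frac{x(w)-x(z)}{w-z}\,\HH_E(z,w),
\]
and define $\mathsf K_G$ in the same way. As functions of $z$, the columns
of $\mathsf K_E$ are global sections of $E(D)$. By \eqref{eq:vanishing},
such a section is determined at a general point by its derivatives of
order less than $d$. On a smaller disc, this jet map has a holomorphic
left inverse. There is thus a monic matrix operator $\mathcal D_z$ of
order $d$ which annihilates all these sections. Likewise, the rows of
$\mathsf K_G$ are sections of $G^\vee(D)$ in the variable $w$. They are
annihilated by a monic operator $\mathcal D'_w$ of order $d$, with
coefficients acting on the right. The two operators commute, so
\[
 \mathcal D_z\mathcal D'_w\Phi=0,\qquad
 \Phi=\mathsf K_Eu-u\mathsf K_G.
\]

By \eqref{eq:triangular}, the constant matrix $u$ intertwines
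$B_2,\ldots,B_{2d-1}$. If $\Phi\ne0$, we can therefore write
$\Phi=(w-z)^m\Psi$, with $m\ge2d$ and $\Psi(z,z)\not\equiv0$. Then
\[
 \mathcal D_z\mathcal D'_w\Phi
 =(-1)^d\frac{m!}{(m-2d)!}(w-z)^{m-2d}\Psi
 +O\bigl((w-z)^{m-2d+1}\bigr),
\]
which is nonzero. Hence $\Phi=0$. At a point of the disc, $u$ now
intertwines every $A_{jk}$, and it extends by
Proposition~\ref{prop:equivalence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(i) and (ii)]
If $D=dp_0$, then \eqref{eq:vanishing} holds at $p=p_0$ by acyclicity.
It holds at a general point by semicontinuity. A Weierstrass point has a
nongap $d\le g$, and on a hyperelliptic curve one can take $d=2$.
This proves (i).

For (ii), let $\deg D=d$ be the gonality, so that $d\le(g+3)/2$.
If $L$ is an acyclic line bundle, then $h^0(L(D))=d$. The Wronskian of a
basis is nonzero at a general point $p$, so $H^0(X,L(D-dp))=0$.
This vanishing passes to iterated extensions. It applies to both $E$
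and $G^\vee$.
\end{proof}

\subsection{General curves}

The nef class in the next proof is due to Kouvidakis \cite{K}.

\begin{proof}[Proof of Theorem~\ref{thm:degree}(iii)]
Put $k=\lceil\sqrt g\,\rceil$.

\textit{1. A vanishing statement.}
Let $Y\to\mathbb P^1$ be a simply branched cover of genus $g$ and degree
$k+1$. Its monodromy is the full symmetric group. The residual curve
$C=Y\times_{\mathbb P^1}Y-\Delta$, where $\Delta$ is the diagonal, is
therefore irreducible. It has class $(k+1)(F_1+F_2)-\Delta$, with
$F_1,F_2$ the fibre classes. Thus
\[
 C\cdot F_i=k,\qquad C\cdot\Delta=2k+2g,\qquad C^2=2k^2-2g\ge0,
\]
and $C$ is nef. For line bundles $N_1,N_2$ of degrees $4g-4$ and $2g-2$,
the bundle $(N_1\boxtimes N_2)(-3k\Delta)$ has degree
$k(6g-6)-3k(2k+2g)<0$ on $C$. It has no sections. By semicontinuity and
properness of the relative Picard varieties, the same holds on a general
curve $X$, for all $N_1,N_2$ of these degrees.

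\textit{2. The Wronskian of two kernels.}
Suppose that $\PP_j(L)=\PP_j(M)$ for $j\le3k+2$. Let $\nabla$ be the
connection on $T=L\otimes M^{-1}$ induced by the two canonical
connections. Differentiating in the first variable, form
\[
 \Omega=s_M^2\,\nabla_z(s_L/s_M).
\]
This is a section of
$(L\otimes M\otimes K)\boxtimes(L^\vee\otimes M^\vee)$, holomorphic away
from $\Delta$. Near the diagonal its coefficient is
\[
 (w-z)^{-2}\bigl(\HH_M\partial_z\HH_L-\HH_L\partial_z\HH_M\bigr)
 =O\bigl((w-z)^{3k}\bigr).
\]
The first step gives $\Omega=0$. For fixed $w$, the ratio $s_L/s_M$ is
then a nonzero horizontal meromorphic section of $T$. It has no zeros or
poles, so $L\simeq M$.
\end{proof}

\subsection{Kernels agreeing to high order}

Explicit \SZ\ kernels on cyclic covers of the line are well known; see
\cite{Nakayashiki}. We use a product of the kernels for double covers.

\begin{proof}[Proof of Theorem~\ref{thm:degree}(iv)]
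\textit{1. The curve.}
Choose $2m$ distinct complex numbers $a_i,b_i$. Let $\widetilde X$ be the
smooth curve defined by
\[
 y_i^2=\frac{x-a_i}{x-b_i},\qquad1\le i\le m.
\]
It is a Galois cover of the line with group $\{\pm1\}^m$, and
$g(\widetilde X)-1=2^{m-1}(m-2)$. Each nontrivial stabilizer changes one
sign. The involution $\iota$ which changes all signs is therefore free.
The quotient $X=\widetilde X/\iota$ has the asserted genus.

\textit{2. The line bundles.}
Let $D_y$ be the sum of the polar divisors of the $y_i$, and let $D_x$ be
that of $x$. The bundle $\widetilde L=\OO(D_y-D_x)$ has degree
$m2^{m-1}-2^m=g(\widetilde X)-1$. Its sections are sums of eigenfunctions
$\phi(x)\prod_{i\in I}y_i$. The conditions at the branch points allow
$\phi$ no pole, and $\phi$ must vanish at infinity. Thus $\phi=0$ and
$\widetilde L$ is acyclic. The even and odd parts of its direct image are
acyclic line bundles $L_+$ and $L_-$ on $X$.

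\textit{3. Their kernels.}
For a general $q\in\widetilde X$, put
\[
 \kappa(p,q)=\frac1{x(q)-x(p)}\prod_{i=1}^m\frac{y_i(q)+y_i(p)}{2y_i(q)}.
\]
As a function of $p$, this is a section of $\widetilde L(q)$. Indeed, the
product vanishes at every other point of the fibre of $x$ through $q$.
It equals one at $p=q$. Trivialize $L_\pm$ by restriction to a small
general disc in $\widetilde X$. The polar parts then identify
\[
 s_{L_\pm}(p,q)=\bigl(\kappa(p,q)\pm\kappa(\iota p,q)\bigr)\,dx(q).
\]
Each factor $y_i(q)-y_i(p)$ has a simple zero along the diagonal, so
$\kappa(\iota p,q)$ vanishes there to order exactly $m-1$. Hence
$\HH_{L_+}-\HH_{L_-}$ has order exactly $m$. The two linear coefficients
agree, so the same change makes both frames horizontal.
By \eqref{eq:triangular}, the $\PP_j$ agree for $j<m$ and differ for
$j=m$. In particular, $L_+\not\simeq L_-$.
\end{proof}

On an extension of $L_-$ by $L_+$, each $\PP_j$ with $j<m$ is a scalar
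plus a strictly triangular matrix. It commutes with its derivative.
All self-brackets in these degrees therefore vanish, although the
extension space has dimension $g-1$.

\section{Generic injectivity of the cubic}\label{sec:cubic}

Near the theta divisor, the two leading terms of the cubic determine the
limiting line bundle. We first prove this at general boundary points,
then show that no other part of the boundary can contribute.

\subsection{The cubic near the theta divisor}

Identify $\operatorname{Pic}^{g-1}(X)$ with the Jacobian $\Jac$, so that
the acyclic locus is the complement of $\Theta=\{\theta=0\}$. With
normalized differentials $\omega_i$, put
\[
 \theta_k(e)=\sum_{i_1,\ldots,i_k}
 \partial_{i_1}\cdots\partial_{i_k}\theta(e)\,
 \omega_{i_1}\cdots\omega_{i_k}\in H^0(X,K^k).
\]
By \cite[Proposition 12.10]{J}, the cubic is the third logarithmic
derivative of theta:
\begin{equation}\label{eq:theta}
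 \cub(e)=\frac{2\theta_1^3}{\theta^3}-\frac{3\theta_1\theta_2}{\theta^2}
 +\frac{\theta_3}{\theta}.
\end{equation}

We use the classical description of the Gauss map $e\mapsto[\theta_1(e)]$
\cite[Chapter VI]{ACGH}. It is dominant. At a smooth point $e=\OO(D)$ of
$\Theta$, the divisor of $\theta_1(e)$ is $D+D'$, where $D'$ is the unique
member of $|K-D|$. Let $\Theta^\circ$ be the dense open set of smooth
points where $D+D'$ is reduced.

\begin{lemma}\label{lem:signs}
Let $e\in\Theta^\circ$. At a zero of $\theta_1(e)$, one has
$\theta_2(e)=\epsilon\,d\theta_1(e)$, with $\epsilon=-1$ on $D$ and
$\epsilon=1$ on $D'$. Here $d\theta_1(e)$ is the derivative on $X$.
\end{lemma}

\begin{proof}
The bundle $\OO(D+w-z)$ has a section if $z\in D$. By Serre duality, it
also has one if $w\in D'$. Thus $\theta(e+\int_z^w\omega)$ vanishes
identically in $w$ in the first case, and in $z$ in the second.
The corresponding second derivatives at $w=z$ are
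$\theta_2+d\theta_1$ and $\theta_2-d\theta_1$.
\end{proof}

\begin{lemma}[Boundary rigidity]\label{lem:boundary}
Let $e_n,e_n'\notin\Theta$ converge to $e,e'\in\Theta^\circ$, and suppose
that $\cub(e_n)=\cub(e_n')$. Then $e=e'$. For lifts converging to the same
point, $\theta(e_n)/\theta(e_n')\to1$.
\end{lemma}

\begin{proof}
Choose convergent lifts. Put $\lambda_n=1/\theta(e_n)$ and
$\omega=\theta_1(e)$. Write $a_n,b_n$ for the values of
$\theta_1/\theta,\theta_2/\theta$ at $e_n$, and use primes for the same
quantities at $e_n'$. The leading term of \eqref{eq:theta} shows that,
on a subsequence,
\[
 \lambda_n'/\lambda_n\to\mu\ne0,\qquad
 \mu\theta_1(e')=\zeta\omega,\qquad\zeta^3=1.
\]
Equality of the cubics also gives
\[
 (a_n'-\zeta a_n)(a_n'^2+\zeta a_na_n'+\zeta^2a_n^2)=O(\lambda_n^2).
\]
The second factor, divided by $\lambda_n^2$, tends to $3\zeta^2\omega^2$.
Multiplication by this section is injective on $H^0(X,K)$. Hence
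$a_n'-\zeta a_n$ is bounded, and we may assume that it tends to a
holomorphic form $\alpha$. Dividing $\cub(e_n')-\cub(e_n)=0$ by
$\lambda_n^2$ and taking the limit gives
\[
 6\zeta^2\omega^2\alpha
 =3\omega\bigl(\zeta\mu\theta_2(e')-\theta_2(e)\bigr).
\]
Cancel $\omega$ and evaluate at one of its zeros. By
Lemma~\ref{lem:signs}, $\zeta^2\epsilon'=\epsilon$. Since $\zeta^3=1$,
this forces $\zeta=1$ and $\epsilon'=\epsilon$. The signs at all zeros
determine $D$, so $e=e'$. For equal limiting lifts, $\mu=\zeta=1$.
The argument applies to every subsequence, which proves the last assertion.
\end{proof}

\subsection{The degree of the cubic map}

We use Abhyankar's theorem: if a divisorial valuation has centre of
codimension at least two on a smooth variety, then its residue field is
ruled \cite{Abhyankar}, \cite[Theorem VI.1.2]{Kollar}.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Let $\mathbb F\subset\C(\Jac)$ be generated by the coordinates of $\cub$,
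and let $v$ be the valuation along $\Theta$.

\textit{1. Finiteness.}
By \eqref{eq:theta}, $v$ is negative on some coordinate of $\cub$.
The residue field of $v|_{\mathbb F}$ contains the ratios of the
coordinates of $\theta_1^3$. It has transcendence degree $g-1$, because
the Gauss map is dominant. Therefore $\mathbb F$ has transcendence degree
$g$, and $v|_{\mathbb F}$ is divisorial. Choose a smooth projective model
$Y$ of $\mathbb F$ on which its centre is a prime divisor $Z$. The
generically finite map $\pi:\Jac\dashrightarrow Y$ takes $\Theta$ onto
$Z$, and $\cub$ factors through $\pi$.

\textit{2. The contribution of $\Theta$.}
At a general point of $\Theta$, the map $\pi$ has the local analytic form
$(t,y)\mapsto(t^\rho,y)$, where $t=0$ defines $\Theta$. If two distinct
general points of $\Theta$ had the same image, openness of $\pi$ would give
sequences contradicting the first assertion of Lemma~\ref{lem:boundary}.
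If $\rho>1$, multiplying $t$ by a nontrivial $\rho$th root of unity would
contradict its second assertion. Thus $v$ has residue degree one and
ramification index one over $\mathbb F$. In particular, $\C(Z)=\C(\Theta)$.

\textit{3. There is no other contribution.}
Let $v'$ be any extension of $v|_{\mathbb F}$ to $\C(\Jac)$. It is
divisorial, and its residue field is a finite extension of $\C(\Theta)$.
If this field were ruled, $\Theta$ would be covered by rational curves.
An abelian variety contains none. By Abhyankar's theorem, the centre of
$v'$ is therefore a prime divisor on $\Jac$. Some coordinate of $\cub$
has a pole along it, so this divisor is $\Theta$ and $v'=v$. Summing the
products of ramification indices and residue degrees gives
$[\C(\Jac):\mathbb F]=1$.

Finally, let $U$ be a dense open subset of $\Jac\setminus\Theta$ on which
$\cub$ is injective. The image of the remaining acyclic line bundles has
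dimension less than $g$. A general $L\in U$ has its cubic outside that
image, so no other acyclic line bundle has the same cubic.
\end{proof}

\subsection{What is sharp, and what remains open}

The weight $2g+1$ is exact on every curve away from finitely many points.
At the exceptional points we have only upper bounds, which
Remark~\ref{rem:FW} can improve.

We have not determined the optimal degree when all derivatives are
allowed. For separating line bundles it is three on hyperelliptic curves
and at most $g+2$ on every curve. It exceeds $\log_2g-\log_2\log_2g$ on the
curves of Theorem~\ref{thm:degree}(iv). The true order of growth remains
open, as does the question whether degree three separates all acyclic
line bundles on a general curve.

\begin{thebibliography}{99}
\bibitem{Abhyankar} S.~Abhyankar, \emph{On the valuations centered in a
local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.
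\bibitem{AK} L.~\'Alvarez-C\'onsul and A.~King, \emph{A functorial
construction of moduli of sheaves}, Invent. Math. \textbf{168} (2007),
613--666.
\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris,
\emph{Geometry of Algebraic Curves, Volume I}, Springer, 1985.
\bibitem{BB1} D.~Ben-Zvi and I.~Biswas, \emph{Theta functions and \SZ\
kernels}, Int. Math. Res. Not. (2003); arXiv:math/0211441.
\bibitem{BB2} D.~Ben-Zvi and I.~Biswas, \emph{Opers and theta functions},
Adv. Math. \textbf{181} (2004); arXiv:math/0204301.
\bibitem{FW} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for
periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.
\bibitem{J} A.~Jafari, \emph{Higher Schwarzians}, arXiv:2603.07802 (2026).
\bibitem{Kollar} J.~Koll\'ar, \emph{Rational Curves on Algebraic
Varieties}, Springer, 1996.
\bibitem{K} A.~Kouvidakis, \emph{Divisors on symmetric products of
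curves}, Trans. Amer. Math. Soc. \textbf{337} (1993), 117--128.
\bibitem{Mulase} M.~Mulase, \emph{Category of vector bundles on algebraic
curves and infinite dimensional Grassmannians}, Internat. J. Math.
\textbf{1} (1990), 293--342.
\bibitem{Mumford} D.~Mumford, \emph{Tata Lectures on Theta II},
Birkh\"auser, 1984.
\bibitem{Nakayashiki} A.~Nakayashiki, \emph{On the Thomae formula for
$Z_N$ curves}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 987--1015.
\bibitem{NS} A.~Nakayashiki and F.~A.~Smirnov, \emph{Cohomologies of
affine Jacobi varieties and integrable systems}, arXiv:math-ph/0001017.
\bibitem{SW} G.~Segal and G.~Wilson, \emph{Loop groups and equations of
KdV type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.
\end{thebibliography}
\end{document}
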